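# A short proof of the tail process theorem for the stable-regenerative multiple-stable model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Wang identified the spectral tail process of the stable-regenerative multiple-stable model as a random sign times the indicator of an intersection of independent renewal sets. We give a short proof that uses only textbook facts about Poisson processes. We write the process exactly as $T\Phi(T)$, where the scalar $T$ has an explicit density and $\Phi$ is an independent random function with a limit at infinity. A second-moment computation and one application of dominated convergence then give the marginal tail, the tail process and the spectral tail process together.

## 1. The theorem

Fix $\alpha\in(0,2)$, an integer $p\ge1$, and the distribution function $F$ of a law on $\{1,2,\dots\}$. Put

$$
\nu(dy)=\alpha y^{-\alpha-1}\,dy\quad(y>0),\qquad \pi(\{d\})=1-F(d)\quad(d=0,1,\dots).
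$$

Let $(y_i,d_i)$ be the atoms of a Poisson process with intensity $\nu\otimes\pi$. We call $y_i$ the *size* and $d_i$ the *delay* of the atom. Each atom independently receives two independent marks:

- a uniform sign $\varepsilon_i\in\{-1,1\}$;
- the set $\tau_i$ of renewal times of a renewal process with first renewal at $d_i$ and inter-renewal law $F$.

The *stable-regenerative multiple-stable model* is

$$
X_k=\sum_{|I|=p}\ \prod_{i\in I}\varepsilon_i\,y_i\,\mathbf 1\{k\in\tau_i\},\qquad k=0,1,\dots, \tag{1}
$$

where $I$ runs over the $p$-element sets of atoms. Convergence of the series is checked in Section 2.

Let $\tau^{(1)},\dots,\tau^{(p)}$ be renewal sets started at $0$ with inter-renewal law $F$. Let $\varepsilon$ be a uniform sign, and let $V$ satisfy $\mathbb P(V>v)=v^{-\alpha}$ for $v\ge1$. Take all of these independent, and set

$$
\Theta_k=\varepsilon\,\mathbf 1\{k\in\tau^{(1)}\cap\dots\cap\tau^{(p)}\}.
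$$

**Theorem.** *Fix $m\ge0$ and write $X=(X_0,\dots,X_m)$ and $\Theta=(\Theta_0,\dots,\Theta_m)$. As $x\to\infty$,*

$$
\mathcal L\big(X/|X_0|\ \big|\ |X_0|>x\big)\ \Rightarrow\ \mathcal L(\Theta). \tag{2}
$$

*Moreover,*

$$
\mathcal L\big(X/x\ \big|\ |X_0|>x\big)\ \Rightarrow\ \mathcal L(V\Theta),
\qquad
\mathbb P(|X_0|>x)\sim\frac{x^{-\alpha}(\alpha\log x)^{p-1}}{p!\,(p-1)!}. \tag{3}
$$

In the terminology of Basrak and Segers [4], $(V\Theta_k)$ is the tail process and $(\Theta_k)$ is the spectral tail process.

### Previous work

Statement (2) is the main theorem of Bai and Wang [3, Theorem 1.1], and (3) is also contained in their paper. They assume throughout that $1-F(n)\sim C_Fn^{-\beta}$ with $\beta\in(0,1)$, together with a regularity condition on the mass function of $F$. Neither assumption is needed below. The marginal tail, and the principle that the $p$ largest atoms determine it, go back to Samorodnitsky and Szulga [10].

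The proof in [3, Sections 2.2 and 3] is the only proof of (2) that I know of. It has four parts:

1. The model is represented on the window $\{0,\dots,m\}$, using the stationarity of $\pi$.
2. The tail of the leading term, and a negative-moment inequality for products of Poisson arrival times, are taken from [10].
3. The rest of the series is shown to have a lighter tail. This uses a splitting of the multi-indices, the contraction principle for Rademacher multilinear forms [6], and Breiman's lemma [5].
4. Four successive asymptotic equivalences of conditional laws are proved. One of them changes the conditioning event.

Bai, Kulik and Wang [2, Section 1.2] state a version for a nonnegative model with $p=2$, and refer to [3] for the method of proof. Bai and Chen [1] study an analogue in which sums are replaced by maxima.

### What is new

The contribution is the proof, which needs none of these four parts. It does not estimate the tail of any remainder, and it never changes the conditioning event. It quotes no result on regular variation, multiple stable integrals or renewal theory. In their place it uses the exact factorization (6) below. Only the coordinate $X_0$ requires a moment bound, and all $p\ge1$ and $\alpha\in(0,2)$ are treated at once.

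Two classical ideas are used. The first is to divide Poisson arrival times by a later arrival time, which gives uniform order statistics. This also appears, with an index tending to infinity, in the study of global extremes in [3, Section 4] and [2]. The second is to integrate out an independent heavy-tailed factor and apply dominated convergence. This is the idea behind Breiman's lemma; see [5, 7].

## 2. Preliminaries

Besides the restriction, mapping and marking properties of Poisson processes, we use two standard facts. See [8, Chapters I and III] for the first and [9, Chapter 4] for the second.

**(P1)** Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit-rate Poisson process. Then $\Gamma_n$ has density $s^{n-1}e^{-s}/(n-1)!$ on $(0,\infty)$. The ratios $(\Gamma_i/\Gamma_n)_{i<n}$ are distributed as the order statistics of $n-1$ independent uniform variables on $(0,1)$, and they are independent of $(\Gamma_i)_{i\ge n}$. In particular, the sum of $n$ independent standard exponential variables is independent of the vector of their ratios to that sum.

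**(P2)** Given $\Gamma_n$, the later arrivals form a unit-rate Poisson process on $(\Gamma_n,\infty)$. By the factorial moment formula, for measurable $g\ge0$ and $j\ge0$,

$$
\mathbb E\bigg[\sum_{\substack{J\subset\{n+1,n+2,\dots\}\\ |J|=j}}\ \prod_{i\in J}g(\Gamma_i)\ \bigg|\ \Gamma_n\bigg]
=\frac1{j!}\bigg(\int_{\Gamma_n}^\infty g(s)\,ds\bigg)^{j}.
$$

**Notation.** Vectors in $\mathbb R^{m+1}$ have coordinates $0,\dots,m$ and are multiplied coordinatewise. Put

$$
\xi_i=\big(\varepsilon_i\mathbf 1\{k\in\tau_i\}\big)_{k=0}^m,\qquad
\xi_I=\prod_{i\in I}\xi_i,\qquad y_I=\prod_{i\in I}y_i,
$$

with empty products equal to one. Then (1) reads $X=\sum_{|I|=p}y_I\xi_I$. We write $[p]=\{1,\dots,p\}$.

**Convergence of the series.** Only atoms with $d_i\le m$ contribute to $X$, and $\pi(\{0,\dots,m\})<\infty$. Finitely many of these atoms have size above $1$, and $\int_0^1y^2\,\nu(dy)<\infty$. Hence $Q=\sum_{d_i\le m}y_i^2$ is almost surely finite.

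Condition on everything except the signs. In each coordinate, the terms $y_I\xi_I$ with $|I|=j$ are orthogonal, and their second moments sum to at most $Q^j$. So their sum, and every subsum, converges unconditionally in conditional $L^2$, and therefore in probability. We may thus relabel the atoms by any rule that does not depend on the signs, and we may regroup the terms. The sum agrees with the almost sure limit of partial sums used in [3].

## 3. Proof of the theorem

### Step 1. An exact factorization

Label the atoms of delay $0$ by $1,2,\dots$ in decreasing order of size. These are exactly the atoms with $0\in\tau_i$. Since $\pi(\{0\})=1$, their sizes are $y_i=\Gamma_i^{-1/\alpha}$, with $(\Gamma_i)$ as in (P1). The atoms of positive delay form an independent marked Poisson process, and we label them by pairs (delay, rank in size).

The marks of the atoms $1,\dots,p$ are independent uniform signs and independent renewal sets started at $0$. We may therefore take

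$$
\Theta=\xi_{[p]},
$$

and this vector is independent of all the sizes.

Set $G=\Gamma_{p+1}$ and $M=y_{p+1}=G^{-1/\alpha}$, and define

$$
T=\prod_{i=1}^p\frac{y_i}{M},\qquad D_i=\frac{\log(y_i/M)}{\log T}\quad(i\in[p]).
$$

Then, almost surely,

$$
y_i=M\,T^{D_i},\qquad D_i>0,\qquad D_1+\dots+D_p=1. \tag{4}
$$

By (P1) with $n=p+1$, the numbers $\alpha\log(y_i/M)=-\log(\Gamma_i/G)$, $i\in[p]$, are distributed as $p$ independent standard exponentials arranged in decreasing order. They are independent of the marks and of the atoms outside $[p]$. Rearranging does not change a sum. So, by (P1) with $n=p$, their sum $\alpha\log T$ has the law of $\Gamma_p$ and is independent of $(D_1,\dots,D_p)$. Thus

$$
\mathbb P(T\in dt)=\frac{(\alpha\log t)^{p-1}}{(p-1)!}\,\nu(dt),\qquad t>1, \tag{5}
$$

and $T$ is independent of the collection formed by the $D_i$, all the marks, and the atoms outside $[p]$.

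For $0\le j\le p$ and $S\subset[p]$, put

$$
W_j=M^{-j}\sum_{|J|=j,\ J\cap[p]=\emptyset}y_J\,\xi_J\ \in\mathbb R^{m+1},
\qquad D(S)=\sum_{i\in S}D_i .
$$

Group the terms of $X=\sum_{|I|=p}y_I\xi_I$ according to $S=I\cap[p]$. By (4), $y_S=M^{|S|}T^{D(S)}$, so

$$
X=T\,\Phi(T),\qquad\text{where}\quad
\Phi(t)=M^p\sum_{S\subset[p]}t^{D(S)-1}\,\xi_S\,W_{p-|S|}. \tag{6}
$$

The random function $\Phi$ is built from the collection just described, so it is independent of $T$.

The sum defining $\Phi$ has $2^p$ terms. The set $S=[p]$ contributes $M^p\Theta$, and every other set carries a strictly negative power of $t$. Hence, almost surely,

$$
\lim_{t\to\infty}\Phi(t)=M^p\,\Theta,
\qquad
\sup_{t\ge1}|\Phi_0(t)|\le B:=M^p\sum_{S\subset[p]}\big|W_{p-|S|,0}\big|. \tag{7}
$$

Here $\Phi_0$ and $W_{j,0}$ denote the coordinates of $\Phi$ and $W_j$ at time $0$.

### Step 2. The bound $\mathbb E B^\alpha<\infty$

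Only the atoms $p+1,p+2,\dots$ contribute to $W_{j,0}$. Let $c=\alpha/(2-\alpha)$, so that $\int_G^\infty(G/s)^{2/\alpha}ds=cG$. For $1\le j\le p$, orthogonality of the sign products and (P2) give

$$
\begin{aligned}
\mathbb E[W_{j,0}^2\mid G]
&=\mathbb E\bigg[\sum_{\substack{J\subset\{p+1,p+2,\dots\}\\|J|=j}}\ \prod_{i\in J}\Big(\frac G{\Gamma_i}\Big)^{2/\alpha}\ \bigg|\ G\bigg]\\
&=\frac{(cG)^j}{j!}+\frac{(cG)^{j-1}}{(j-1)!}\ \le\ (1+cG)^p .
\end{aligned}
$$

The two summands correspond to $p+1\notin J$ and $p+1\in J$. The final bound also holds for $j=0$, because $W_{0,0}=1$.

By the Cauchy–Schwarz inequality, $\mathbb E[B^2\mid G]\le M^{2p}\,4^p(1+cG)^p$. Since $\alpha/2<1$ and $M^{\alpha}=1/G$, Jensen's inequality gives

$$
\mathbb E[B^\alpha\mid G]\le G^{-p}\,4^p(1+cG)^p .
$$

The density $s^pe^{-s}/p!$ of $G$ cancels the singular factor $G^{-p}$. Therefore

$$
\mathbb E B^\alpha\le\frac{4^p}{p!}\int_0^\infty(1+cs)^pe^{-s}\,ds<\infty,
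\qquad
\mathbb E M^{p\alpha}=\mathbb E\,G^{-p}=\frac1{p!}. \tag{8}
$$

### Step 3. Dominated convergence

Let $f:\mathbb R^{m+1}\to\mathbb R$ be bounded, continuous on $\{|v_0|>1\}$, and zero on $\{|v_0|\le1\}$. For $x\ge e$ put

$$
a(x)=\frac{x^{-\alpha}(\alpha\log x)^{p-1}}{(p-1)!}.
$$

Use (6), integrate out $T$ with (5), and substitute $t=xr$. This gives the identity

$$
\frac{\mathbb E f(X/x)}{a(x)}
=\mathbb E\int_{1/x}^\infty f\big(r\,\Phi(xr)\big)\Big(1+\frac{\log r}{\log x}\Big)^{p-1}\nu(dr). \tag{9}
$$

Extend the integrand by zero for $0<r\le 1/x$. Since $|\Theta_0|=1$, the limit in (7) shows that, almost surely, the integrand converges to $f(rM^p\Theta)$ for every $r\ne M^{-p}$.

By the bound in (7), the integrand vanishes unless $rB>1$. For $r>1/x$ we also have $0<1+\log r/\log x\le1+\log^+r$. So the absolute value of the integrand is at most

$$
\|f\|_\infty\,\mathbf 1\{rB>1\}\,(1+\log^+r)^{p-1}.
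$$

This bound does not depend on $x$. Splitting at $r=1$, its $\mathbb P\otimes\nu$-integral is at most

$$
\|f\|_\infty\Big(\mathbb E B^\alpha+\int_1^\infty(1+\log r)^{p-1}\,\nu(dr)\Big),
$$

which is finite by (8). Dominated convergence and the substitution $u=rM^p$ now give

$$
\begin{aligned}
\lim_{x\to\infty}\frac{\mathbb E f(X/x)}{a(x)}
&=\mathbb E\int_0^\infty f(rM^p\Theta)\,\nu(dr)\\
&=\mathbb E\Big[M^{p\alpha}\int_1^\infty f(u\Theta)\,\nu(du)\Big]
=\frac1{p!}\,\mathbb E f(V\Theta).
\end{aligned}
\tag{10}
$$

The last equality uses (8) and the independence of $M$ and $\Theta$.

Taking $f(v)=\mathbf 1\{|v_0|>1\}$ gives $\mathbb P(|X_0|>x)\sim a(x)/p!$. Dividing (10) by this special case gives

$$
\mathbb E\big[f(X/x)\ \big|\ |X_0|>x\big]\longrightarrow\mathbb E f(V\Theta).
$$

Let $h$ be any bounded continuous function on $\mathbb R^{m+1}$. Taking $f(v)=h(v)$ on $\{|v_0|>1\}$ completes the proof of (3). Taking $f(v)=h(v/|v_0|)$ on $\{|v_0|>1\}$ proves (2). $\qquad\blacksquare$

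## 4. A remark on the nonnegative model

The same proof applies, for every $p$, when $0<\alpha<1$ and all signs (including $\varepsilon$) are replaced by $1$. The series then converge absolutely, because $\sum_{d_i\le m}y_i<\infty$ almost surely.

Steps 1 and 3 are unchanged. In Step 2, first moments replace second moments. Fact (P2) gives $\mathbb E[W_{j,0}\mid G]\le(1+cG)^p$ with $c=\alpha/(1-\alpha)$. Hence $\mathbb E[B\mid G]\le M^p\,2^p(1+cG)^p$, and Jensen's inequality again gives (8). The case $p=2$ is the version stated in [2, Section 1.2].

## References

[1] S. Bai and J. Chen, *Multiple extremal integrals*, arXiv:2503.23142.

[2] S. Bai, R. Kulik and Y. Wang, *A remarkable example on clustering of extremes for regularly-varying stochastic processes*, arXiv:2409.17966.

[3] S. Bai and Y. Wang, *Tail processes for stable-regenerative multiple-stable model*, Bernoulli **29**(4) (2023), doi:10.3150/22-BEJ1582; arXiv:2110.07499.

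[4] B. Basrak and J. Segers, *Regularly varying multivariate time series*, Stochastic Process. Appl. **119** (2009), 1055–1080.

[5] L. Breiman, *On some limit theorems similar to the arc-sin law*, Theory Probab. Appl. **10** (1965), 323–331.

[6] V. H. de la Peña, S. J. Montgomery-Smith and J. Szulga, *Contraction and decoupling inequalities for multilinear forms and U-statistics*, Ann. Probab. **22** (1994), 1745–1765.

[7] D. Denisov and B. Zwart, *On a theorem of Breiman and a class of random difference equations*, J. Appl. Probab. **44** (2007), 1031–1046.

[8] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[9] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[10] G. Samorodnitsky and J. Szulga, *An asymptotic evaluation of the tail of a multiple symmetric $\alpha$-stable integral*, Ann. Probab. **17** (1989), 1503–1520.
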